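\documentclass[aps,onecolumn,notitlepage,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\qea}{q_{\mathrm{EA}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RC}{R_{\mathrm C}}
\newcommand{\PC}{P_{\mathrm C}}
\newcommand{\av}[1]{\overline{\langle #1\rangle}}

\begin{document}

\title{Exact solution of vanishing-field chaos in spin glasses and a sharp test of ultrametricity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A magnetic field $h/\sqrt N$ changes the weights of the states of a spin glass with $N$ spins. Replica Symmetry Breaking (RSB) predicts the resulting overlap distributions from the zero-field $P(q)$ alone. The prediction has been evaluated by sampling large random trees, and it agrees with simulations of the three-dimensional Edwards-Anderson model.

We perform the average over trees exactly, for every $P(q)$ and every $h$. The formulas hold in any dimension under the Ghirlanda-Guerra identities, and unconditionally for the Sherrington-Kirkpatrick model. At large $h$, an overlap $q$ with the zero-field state is suppressed at the exponential rate $(\beta h)^2\int_0^q x(r)^2\,\dd r/8$, where $x$ is Parisi's function. For continuous RSB we determine the distribution up to a bounded factor, including an Airy correction. We also prove that the overlap decays as $h^{-2/3}$, with a scaling function that contains no parameter of the model.

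Finally, we prove a converse. If one three-replica sum rule holds, the mean overlap follows the RSB prediction to order $h^4$ if and only if the zero-field overlaps are ultrametric. The underlying inequality is valid at every lattice size.
\end{abstract}

\maketitle

\section{Introduction}

At low temperature, a mean-field spin glass has many equilibrium states of comparable free energy. In Parisi's theory of Replica Symmetry Breaking (RSB) they are the leaves of an ultrametric tree~\cite{mpv}. The statistics of this tree are those of a Ruelle cascade~\cite{ruelle,bs}, and they are fixed by the overlap distribution $P(q)$.

Much of this picture is now rigorous. Panchenko showed that the Ghirlanda-Guerra identities~\cite{gg} imply ultrametricity~\cite{panchenko}. Aronow and Lopatto recently proved the identities for the Sherrington-Kirkpatrick (SK) model itself~\cite{al}. For the Edwards-Anderson (EA) model, ultrametricity is known after a small generic perturbation~\cite{cms}, and for local overlaps in a Gaussian field as the dimension diverges~\cite{almp}. In three dimensions the choice between RSB and the droplet theory~\cite{fh} still rests on simulations~\cite{marinari,contucci}.

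Aguilar-Janita \emph{et al.} proposed a test based on a field $h/\sqrt N$~\cite{pnas} and applied it in three dimensions~\cite{source}. From the measured $P(q)$ they generate about $10^5$ trees with $10^5$ leaves each, and then reweight the leaves by the field. The overlap distributions obtained in this way match their simulations at moderate $h$. They regard the match as indirect evidence of ultrametricity.

That work leaves two questions open. The prediction is the output of a sampling algorithm, so its dependence on $q$, $h$ and $P(q)$ is known only numerically. In addition, the test measures two replicas, whereas ultrametricity is a property of three, so it is not clear what the agreement implies.

Here we address both questions analytically. We solve the tree model, obtain its behavior at strong fields, and prove an inequality that turns the test into a criterion for ultrametricity.

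Some of the ingredients are known. The reweighting of a single cascade is governed by Parisi's equation~\cite{mv,bs,pt,aj}, and the case of two replicas in equal fields follows directly from this. Chaos is harder because it involves two different partition functions. For a one-level tree at two temperatures, this difficulty was handled by Derrida and Mottishaw~\cite{dm}. Replica calculations of the free-energy cost of chaos give terms cubic in the overlap, which anticipate the exponent $2/3$ found below~\cite{fn,pr,pnas}. Airy corrections of the kind we meet also occur in inhomogeneous branching Brownian motion~\cite{mz}. To our knowledge, the chaos formula in Theorem~\ref{th:exact} and Theorems~\ref{th:rate}--\ref{th:converse} are new.

Section~\ref{sec:methods} defines the model and the observables, and recalls what we need about the tree. Section~\ref{sec:results} states and discusses the results, and Sec.~\ref{sec:conclusions} concludes. The proofs occupy five appendices: the passage from spins to the tree (Appendix~\ref{app:tree}), the average over trees (Appendix~\ref{app:exact}), strong fields (Appendices~\ref{app:path} and~\ref{app:airy}) and the converse (Appendix~\ref{app:converse}).

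\section{Methods}
\label{sec:methods}

\subsection{Model}

The EA model has $N=L^d$ spins $\sigma_i=\pm1$ on a periodic lattice and the Hamiltonian
\begin{equation}
\mathcal H=-\sum_{\langle ij\rangle}J_{ij}\sigma_i\sigma_j-\frac{h}{\sqrt N}\sum_i\sigma_i .
\end{equation}
The couplings are independent and symmetrically distributed. Reference~\cite{source} takes $d=3$ and $J_{ij}=\pm1$. At inverse temperature $\beta$ we set
\begin{equation}
t=(\beta h)^2 .
\end{equation}
We use only two properties of the zero-field Hamiltonian: it is even in $\sigma$, and its law is invariant under gauge transformations $\sigma_i\to\epsilon_i\sigma_i$. The results therefore apply to the SK model as well.

\subsection{Observables}

The overlap of replicas $a$ and $b$ is $q_{ab}=N^{-1}\sum_i\sigma_i^a\sigma_i^b$. Brackets denote thermal averages, at zero field unless marked by a subscript $h$. An overline denotes the average over samples.

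Following Ref.~\cite{source}, we consider three sample-averaged laws of $q=q_{12}$. In $P^L(q)$ neither replica feels the field, in $P^L(q;h)$ both do, and in $\PC^L(q;h)$ only one does. We take $L\to\infty$ at fixed $h$, along a sequence of sizes for which the joint law of all zero-field overlaps converges. Such sequences exist by compactness. The limits are written without the superscript, and
\begin{equation}
R(q;h)=\frac{P(q;h)}{P(q)},\qquad \RC(q;h)=\frac{\PC(q;h)}{P(q)}
\end{equation}
are their densities relative to the zero-field law. The function $\RC$ is even in $q$.

Let $\mu$ be the zero-field law of $|q|$, let $m_k$ be its moments, and let $\qea$ be the top of its support. Parisi's function is $x(q)=\mu([0,q])$.

\subsection{The ultrametric tree and Parisi's equation}

Our hypothesis is stochastic stability, in the form of the Ghirlanda-Guerra identities.
\begin{quote}
(S) For every $n\ge2$, given the limiting signed overlaps of replicas $1,\dots,n$, the law of $|q_{1,n+1}|$ is $\frac1n\big(\mu+\sum_{l=2}^n\delta_{|q_{1l}|}\big)$.
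\end{quote}
For the SK model, (S) holds with $\mu$ equal to the Parisi measure (Theorem~1.1 of Ref.~\cite{al}). For the EA model in any dimension, (S) can be enforced by adding Gaussian multispin terms of all even orders, with total variance $o(N)$ (Sec.~3.2 of Ref.~\cite{book}). These terms preserve the two symmetries above and the free-energy density. For the unperturbed EA model, (S) is unproved.

Let $Q_{ab}\ge0$ be the overlaps of leaves drawn from the Ruelle cascade with overlap law $\mu$. The leaves carry centered Gaussian fields $Y_a$, with covariance $tQ_{ab}$ and variance $t\qea$. For a smooth function $\phi$ with bounded derivatives, let $\Phi$ solve Parisi's equation on $[0,\qea]$, and let $X$ be the associated diffusion:
\begin{align}
\partial_r\Phi&=-\frac t2\big[\Phi''+x(r)\,\Phi'^2\big], & \Phi(\qea,y)&=\phi(y),\label{eq:pde}\\
\dd X_r&=t\,x(r)\,\Phi'(r,X_r)\,\dd r+\sqrt t\,\dd W_r, & X_0&=0 .\label{eq:sde}
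\end{align}
Primes denote derivatives in $y$, and $W$ is a standard Brownian motion. See Ref.~\cite{jt} for the regularity of $\Phi$ and the use of It\^o's formula when $x$ has jumps.

We need one known property of the cascade. For bounded continuous $f$, $A$ and $B$,
\begin{equation}
\E\,\frac{\big\langle f(Q_{12})A(Y_1)B(Y_2)\,e^{\phi(Y_1)+\phi(Y_2)}\big\rangle}{\langle e^{\phi(Y)}\rangle^2}
=\int\mu(\dd q)\,f(q)\,\E\big[A(q,X_q)B(q,X_q)\big],
\label{eq:tilt}
\end{equation}
where $A(q,y)=\E[A(X_{\qea})\mid X_q=y]$, and likewise for $B$. Thus reweighting leaves the overlap law unchanged, and the two fields follow Eq.~\eqref{eq:sde} together up to the branching point and independently afterwards. For trees with finitely many levels see Refs.~\cite{mv,bs,pt}. The general case follows by continuity in $\mu$ (see also Ref.~\cite{aj}).

\section{Results and Discussion}
\label{sec:results}

\subsection{The two ratios}

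\begin{theorem}\label{th:exact}
Assume (S). For every $h$, the laws $P^L(q;h)$ and $\PC^L(q;h)$ converge weakly. For $0\le q\le\qea$ their ratios are
\begin{align}
R(\pm q;h)&=1\pm\E\big[\Phi'(q,X_q)^2\big], &\phi(y)&=\log\cosh y,\label{eq:R}\\
\RC(q;h)&=\int_{-\infty}^{\infty}\dd s\;\E\big[u(q,X_q)\,\big(1-u(q,X_q)\big)\big], &\phi(y)&=\log(1+e^s\cosh y),\label{eq:RC}
\end{align}
where $u=\partial_s\Phi$. The ratio $R$ is nondecreasing in $q$, and $\RC$ is nonincreasing in $|q|$. As $t\to0$, on the support of $P(q)$,
\begin{equation}
R(q;h)=1+tq+O(t^2),\qquad \RC(q;h)=1-\frac{t^2}{12}\,(q^2-m_2)+O(t^3).\label{eq:weak}
\end{equation}
\end{theorem}

Equations~\eqref{eq:R} and~\eqref{eq:RC} give exactly the quantities that Refs.~\cite{pnas,source} estimate by sampling pruned trees. Those papers observed that $\RC$ is nearly linear in $q^2$. Equation~\eqref{eq:weak} shows that this is exact at leading order in the field, with a slope that does not depend on $P(q)$.

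\subsection{Strong vanishing fields}

At large $h$ the high-overlap tail is exponentially small, which makes it hard to sample. The exact solution gives it in terms of
\begin{equation}
I(q)=\frac18\int_0^q x(r)^2\,\dd r .
\end{equation}

\begin{theorem}\label{th:rate}
There is a numerical constant $C$ such that, for every $\mu$, every $t\ge1$ and $0\le q\le\qea$, the functions in Eqs.~\eqref{eq:R} and~\eqref{eq:RC} satisfy
\begin{equation}
e^{-C\sqrt t}\le e^{tI(q)}\RC(q;h)\le\frac{8}{x(q)},\qquad
e^{-C\sqrt t}\le e^{4tI(q)}R(-q;h)\le4 .
\end{equation}
\end{theorem}

For continuous RSB we can be much more precise. Let $-\omega=-1.0188\ldots$ be the first zero of the derivative of the Airy function, and define
\begin{equation}
\mathcal E_t(q)=\frac t8\int_0^q x(r)^2\,\dd r+\frac{\omega}{2}\,t^{1/3}\int_0^q p(r)^{2/3}\,\dd r,\qquad p=\frac{\dd x}{\dd q}.
\end{equation}
We also need a version of Parisi's equation with no parameters. For real $z$, let $F_z(\tau,y)$ be the limit as $\theta\to\infty$ of the solution of
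\begin{equation}
\partial_\tau F=-\tfrac12\big[F''+\tau F'^2\big],\qquad F(\theta,y)=\big(|y|+z-\theta^2/4\big)_+ .\label{eq:F}
\end{equation}
The limit exists by Appendix~\ref{app:airy}. With $U=\partial_zF_z(\tau,W_\tau)$, set
\begin{equation}
\mathcal S(\tau)=\int_{-\infty}^\infty\dd z\;\E\Big[U(1-U)\exp\Big(\tau F_z(\tau,W_\tau)-\int_0^\tau F_z(\tau',W_{\tau'})\,\dd\tau'\Big)\Big].\label{eq:S}
\end{equation}
We write $f\asymp g$ when $f/g$ lies between two positive constants that depend only on $\mu$.

\begin{theorem}\label{th:airy}
Suppose that $\mu$ consists of a Lipschitz density $p$ on $[0,\qea)$, bounded away from zero, and possibly an atom at $\qea>0$. Let $p_0=p(0)$.

(i) For all sufficiently large $t$, uniformly in $0\le q<\qea$,
\begin{equation}
\RC(q;h)\asymp\frac{e^{-\mathcal E_t(q)}}{q+t^{-1/3}},\qquad
R(-q;h)\asymp\frac{e^{-\mathcal E_{4t}(q)}}{1+t^{1/3}q}.\label{eq:sharp}
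\end{equation}

(ii) The function $\mathcal S$ is a probability density on $[0,\infty)$. Under $\PC(q;h)$, the variable $\tau=(\beta hp_0)^{2/3}|q|$ converges to it as $h\to\infty$, in law and in all moments. Moreover,
\begin{equation}
\mathcal S(\tau)\asymp\frac1{1+\tau}\exp\Big(-\frac{\tau^3}{24}-\frac{\omega\tau}{2}\Big).\label{eq:Stail}
\end{equation}
\end{theorem}

The hypothesis covers the form of $P(q)$ fitted in Ref.~\cite{source}, a positive polynomial plus a delta function. The theorem shows a stronger universality than the one tested there. At large $h$, the whole function $P(q)$ enters the rescaled distribution only through the number $p_0$. For example, the mean of $q^2$ under $\PC$ is asymptotic to a universal constant times $(\beta hp_0)^{-4/3}$. Equation~\eqref{eq:sharp} also links the two protocols:
\begin{equation}
R(-q;h)\asymp(\beta h)^{-2/3}\,\RC(q;2h).
\end{equation}

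These laws separate RSB from the droplet theory. The droplet law $\mu=\delta_{\qea}$ is compatible with (S), but it gives $|q|=\qea$ at every fixed $h$.

The existing data do not reach the scaling regime. With the $L=16$ values of Ref.~\cite{source} ($p_0=0.404$, $\qea=0.714$, $1/\beta=0.805$), the range of $\tau$ ends near $2$ even at $h=10$.

\subsection{What agreement with the prediction implies}

We now drop (S). For three replicas, order the absolute overlaps as $q_{\min}\le q_{\rm med}\le q_{\max}$, and define
\begin{equation}
\Delta=q_{\rm med}-\operatorname{sgn}(q_{12}q_{23}q_{31})\,q_{\min}\ \ge0 .
\end{equation}
This is the usual measure of non-ultrametricity in the presence of spin reversal (cf.\ Ref.~\cite{contucci}). It vanishes exactly when the two smallest absolute overlaps coincide and the product of the three overlaps is nonnegative.

The link with the field is the moment $\mathcal T=\av{q_{12}q_{23}q_{31}}$, which has long been used as a consistency check of RSB~\cite{ipr}. For $t\le1$, uniformly in $L$,
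\begin{equation}
\overline{\langle q\rangle_h}=t\,\av{q^2}-2t^2\,\mathcal T+O(t^3+t^2/N).\label{eq:response}
\end{equation}
Let $f_r(q)=(|q|-r)_+$, and define
\begin{align}
\mathcal T_{\rm RSB}&=\frac12\,\av{|q|^3}+\frac32\int_0^1\av{f_r(q)}^{\,2}\,\dd r,\\
\mathcal G&=3\int_0^1\Big[\av{f_r(q_{12})f_r(q_{13})}-\frac12\,\av{f_r(q)^2}-\frac12\,\av{f_r(q)}^{\,2}\Big]\dd r .
\end{align}
The first quantity depends only on $P^L(q)$, and it is the value of $\mathcal T$ on the tree. The condition $\mathcal G=0$ is a single scalar consequence of the case $n=2$ of (S).

\begin{theorem}\label{th:converse}
At every size and temperature,
\begin{equation}
\tfrac14\,\av{\Delta^3}\ \le\ \mathcal T_{\rm RSB}-\mathcal T+\mathcal G\ \le\ \tfrac12\,\av{\Delta^2}.\label{eq:triangle}
\end{equation}
In the limit $L\to\infty$ this has two consequences.

(i) Suppose that $\mathcal G=0$. Then $\overline{\langle q\rangle_h}$ agrees with Eq.~\eqref{eq:R} to order $h^4$ if and only if $\Delta=0$ almost surely. Otherwise it exceeds the prediction at small $h$.

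(ii) With no assumption on $\mathcal G$, if $P(q;h)$ and $\PC(q;h)$ agree with Eqs.~\eqref{eq:R} and~\eqref{eq:RC} to order $h^4$, then
\begin{equation}
\av{\Delta^3}\le6\int_0^1\dd r\,\min_{c_0,c_1}\int\big[f_r(q)-c_0-c_1q^2\big]^2\mu(\dd q).
\end{equation}
\end{theorem}

When $\mathcal G=0$, the RSB value of $\mathcal T$ is the largest possible one. Violations of ultrametricity all shift the response in the same direction and cannot cancel. Panchenko's theorem uses identities for arbitrarily many replicas, whereas part (i) uses one sum rule and one response coefficient. Part (ii) bounds the violation using only the observables of Ref.~\cite{source}.

\section{Conclusions}
\label{sec:conclusions}

We have solved the RSB theory of vanishing fields. The chaos ratio is a single integral over solutions of Parisi's equation. Its strong-field decay is governed by $\frac18\int x^2$, and for continuous RSB it has an Airy correction and a universal scaling limit at overlaps of order $h^{-2/3}$. Theorems~\ref{th:exact} and~\ref{th:rate} hold for the SK model without further assumptions, and for the EA model in any dimension under (S).

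We have also found a condition under which the vanishing-field test establishes ultrametricity. Besides the $h^4$ term of the mean overlap, one needs only the number $\mathcal G$.

We have not proved that the unperturbed three-dimensional model satisfies (S), nor that $p_0$ stays positive as $L\to\infty$, and we report no simulations. Measuring the terms of Eq.~\eqref{eq:triangle}, and looking for the $h^{-2/3}$ law on larger lattices, would bear directly on these two questions.

\appendix

\section{From the spin model to the tree}
\label{app:tree}

\subsection{Gaussian fields}

A random gauge transformation turns the field term of $-\beta\mathcal H$ into $g(\sigma)=\sum_ib_i\sigma_i$, where the $b_i=\pm\sqrt{t/N}$ are independent of each other and of the couplings. It does not change the overlaps.

Fix all variables except one $b_i$. In either protocol, the thermal average of $f(q)$ is a polynomial of degree at most two in $\tanh(b_i+\text{const})$, with coefficients bounded by $\|f\|_\infty$. Its fourth derivative in $b_i$ is therefore at most $C\|f\|_\infty$. Replace the $b_i$ one at a time by Gaussians of the same variance. The first three moments match, so by Taylor's formula the total error is at most $C\|f\|_\infty t^2/N$.

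The variables $g_a=g(\sigma^a)$ are now Gaussian with covariance $tq_{ab}$. Up to the above error,
\begin{equation}
\int f\,\dd\PC^L=\E\frac{\langle f(q_{12})e^{g_2}\rangle}{\langle\cosh g\rangle},\qquad
\int f\,\dd P^L(\cdot\,;h)=\E\frac{\langle f(q_{12})e^{g_1+g_2}\rangle}{\langle\cosh g\rangle^2},\label{eq:gauss}
\end{equation}
where $\E$ includes the sample average.

Replace $\langle\cosh g\rangle$ by the mean of $\cosh g_l$ over $n$ further replicas. Both quantities are at least $1$, so the error is $O(n^{-1/2})$, uniformly in $N$. For continuous $f$, what remains is the average of a continuous function of finitely many overlaps. Hence both laws converge, and their limits are determined by the limiting zero-field overlaps. We have not used (S) so far.

\subsection{Signs of the overlaps}

Assume (S). The array $q_{ab}^2$ is positive semidefinite and satisfies the Ghirlanda-Guerra identities. Hence $Q_{ab}=|q_{ab}|$ is ultrametric~\cite{panchenko} and has the law of the cascade~\cite{br,book}. We must also exclude frustrated triples, those with $q_{12}q_{23}q_{31}<0$. Reference~\cite{al} does this for mean-field models by a cavity argument. The proof below uses only (S), together with the barycenter idea of Ref.~\cite{panchenko}.

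By ultrametricity, the events $\{Q_{l,n+1}\ge r\}$ with $l\le n$ are nested or disjoint. Thus (S) fixes the joint conditional law of $(Q_{l,n+1})_{l\le n}$, and this law does not involve the earlier signs. By exchangeability, the probability that a triple is frustrated, given the whole array $Q$, is then a function $\pi$ of its own three absolute overlaps.

Suppose that $\pi(a,a,b)>0$ on a set of triples of positive probability, with $0<a\le b$. Fix a typical such pair $(a,b)$, so that $x(b)>0$. Suppose that, among $n$ replicas, a cluster $\{Q\ge b\}$ consists of $k\ge2$ replicas with mutual overlaps exactly $b$. By (S), the next replica has overlap exactly $b$ with all $k$ of them with probability
\[
\frac{\mu([b,1])+k-1-k\,\mu((b,1])}{n}\ \ge\ \frac{(k-1)\,x(b)}{n}>0 .
\]
So for any $m$, with positive probability, replicas $2,\dots,m+1$ have mutual overlaps $b$ and overlap $a$ with replica $1$. Flip them so that $q_{1l}=a$. In some realization, a fraction at least $\pi(a,a,b)$ of their pairs has $q_{ll'}=-b$.

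For any $k$, a large enough graph of fixed positive edge density contains a complete bipartite graph with $k$ vertices on each side~\cite{kst}. Represent the replicas by unit vectors, and let $w$ be the sum of the barycenters of the two sides. Then $|w|^2\le2(b+1/k)-2b=2/k$. The scalar product of $w$ with replica $1$ is $2a$, which is impossible for large $k$.

With no frustrated triples, $q_{ab}=\epsilon_a\epsilon_bQ_{ab}$ for some signs $\epsilon_a$. By spin reversal, we may take the signs fair, independent, and independent of $Q$. Then $g_a$ equals $\epsilon_aY_a$ plus an independent Gaussian, whose contribution cancels in Eq.~\eqref{eq:gauss}. Summing over the signs gives
\begin{align}
\int f(|q|)\,\dd\PC&=\E\frac{\langle f(Q_{12})\cosh Y_2\rangle}{\langle\cosh Y\rangle},\label{eq:treeC}\\
\int f\,\dd P(\cdot\,;h)&=\sum_\pm\E\frac{\big\langle f(\pm Q_{12})\cosh Y_1\cosh Y_2\,(1\pm\tanh Y_1\tanh Y_2)\big\rangle}{2\,\langle\cosh Y\rangle^2}.\label{eq:treeS}
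\end{align}
These are the tree averages sampled in Refs.~\cite{pnas,source}.

\section{Averaging over the trees}
\label{app:exact}

Equation~\eqref{eq:R} follows from Eqs.~\eqref{eq:treeS} and~\eqref{eq:tilt}, with $\phi=\log\cosh$ and $A=B=\tanh$. Indeed, differentiating Eq.~\eqref{eq:pde} in $y$ shows that $\Phi'(r,X_r)$ is a bounded martingale, so $A(q,y)=\Phi'(q,y)$.

In Eq.~\eqref{eq:treeC} the two replicas have different weights, and Eq.~\eqref{eq:tilt} does not apply directly. We use the identity
\begin{equation}
\frac{\cosh Y_2}{\langle\cosh Y\rangle}=\int_{-\infty}^\infty\dd s\,\frac{e^s\cosh Y_2}{\langle1+e^s\cosh Y\rangle^2}.
\end{equation}
With $\phi=\log(1+e^s\cosh y)$, the denominator is $\langle e^\phi\rangle^2$ and the numerator is
\[
[1-\partial_s\phi(Y_1)]\;\partial_s\phi(Y_2)\;e^{\phi(Y_1)+\phi(Y_2)} .
\]
Both replicas now have the same weight. Differentiating Eq.~\eqref{eq:pde} in $s$ shows that $u(r,X_r)$ is a martingale with terminal value $\partial_s\phi\in(0,1)$. Equation~\eqref{eq:tilt} and Tonelli's theorem give Eq.~\eqref{eq:RC}. Both monotonicity statements hold because a martingale has constant mean and nondecreasing second moment.

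For weak fields we expand Eq.~\eqref{eq:gauss}, without assuming (S). Put $S_a=e^{-t/2}\sinh g_a$ and $\xi_a=e^{-t/2}\cosh g_a-1$. In every $L^k$ norm, $S_a=g_a+O(t^{3/2})$ and $\xi_a=(g_a^2-t)/2+O(t^2)$. Also $1+\langle\xi\rangle\ge e^{-t/2}$. The Gaussian averages are
\[
\E\xi_a=0,\quad \E\xi_a\xi_b=\cosh(tq_{ab})-1,\quad \E S_1S_2=\sinh(tq_{12}),\quad \E S_1S_2\xi_3=t^2q_{13}q_{23}+O(t^3).
\]
Expand the denominators to second order in $\langle\xi\rangle$, and write $f=f(q_{12})$. Up to errors $O(t^3)\,\av{|f|}$,
\begin{align}
\int f\,\dd\PC&=\av{f}-\tfrac12t^2\,\av{f\,(q_{13}^2-q_{34}^2)} &&(f\text{ even}),\label{eq:w1}\\
\int f\,\dd P(\cdot\,;h)&=\av{f}+\tfrac12t^2\,\av{f\,(q_{12}^2-4q_{13}^2+3q_{34}^2)} &&(f\text{ even}),\label{eq:w2}\\
\int f\,\dd P(\cdot\,;h)&=\av{f\,(tq_{12}-2t^2q_{13}q_{23})} &&(f\text{ odd}).\label{eq:w3}
\end{align}
The choice $f=q$ gives Eq.~\eqref{eq:response}. Under (S), the conditional means of $q_{13}^2$ and $q_{34}^2$ given $q_{12}=q$ are $(q^2+m_2)/2$ and $(q^2+2m_2)/3$. This gives Eq.~\eqref{eq:weak} and completes the proof of Theorem~\ref{th:exact}.

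\section{A path integral for the ratios}
\label{app:path}

Both boundary conditions have the form $e^{\phi}=\sum_ke^{ky+c_k}$. For equal fields, $k=\pm1$ and $c_{\pm1}=-\log2$. For chaos, $k=0,\pm1$, with $c_0=0$ and $c_{\pm1}=s-\log2$. Each function
\begin{equation}
\ell_k(r,y)=ky+c_k+\frac{tk^2}2\int_r^{\qea}x
\end{equation}
solves Eq.~\eqref{eq:pde}. By comparison, $D_k=\Phi-\ell_k\ge0$ and $|\Phi'|\le1$.

Define $u_k(r,y)=\E[e^{-D_k(\qea,X_{\qea})}\mid X_r=y]$, so that $\sum_ku_k=1$. For equal fields $\Phi'=u_1-u_{-1}$, and for chaos $u=u_1+u_{-1}$. Using the symmetry $y\to-y$,
\begin{equation}
R(-q;h)=4\,\E[(u_1u_{-1})(q,X_q)],\qquad \RC(q;h)=2\int\dd s\,\E[(u_1u_0)(q,X_q)].\label{eq:pairs}
\end{equation}

\subsection{Change of measure}

Let $\mathbb P^k$ be the law of the path when the drift in Eq.~\eqref{eq:sde} is replaced by $tkx(r)$. Under $\mathbb P^k$, It\^o's formula gives
\begin{align}
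\dd D_k&=\sqrt t\,D_k'\,\dd W-\tfrac12t\,x\,D_k'^2\,\dd r,\\
\dd(\ell_m-\ell_k)&=\sqrt t\,(m-k)\,\dd W-\tfrac12t\,x\,(m-k)^2\,\dd r.\label{eq:drift}
\end{align}
By Girsanov's theorem, the density of the law of $X$ relative to $\mathbb P^k$ is $\exp\int x\,\dd D_k$. Integrating by parts on $[q,\qea]$, with $x(\qea)=1$, gives
\begin{equation}
u_k(q,y)=e^{-x(q)D_k(q,y)}A_k(q,y),\qquad A_k(q,y)=\E^k_{q,y}\exp\Big(-\int_{(q,\qea]}D_k\,\dd\mu\Big)\le1,\label{eq:A}
\end{equation}
where the path starts from $y$ at time $q$.

Since the $u_k$ sum to one, $\sum_me^{-\lambda D_m(r,y)}\ge1$ whenever $\lambda\le x(r)$. Equivalently,
\begin{equation}
\lambda D_k\le\log\Big(1+\sum_{m\ne k}e^{\lambda(\ell_m-\ell_k)}\Big),\qquad0<\lambda\le x(r).\label{eq:soft}
\end{equation}
For $0<\lambda\le1$, let $r_\lambda$ be the first $r$ with $x(r)\ge\lambda$. Then, for all $r$ and $y$,
\begin{equation}
0\le\Phi-\max_k\ell_k\le\frac{\log3}{\lambda}+\sqrt{tr_\lambda}+\frac12t\lambda r_\lambda.\label{eq:hard}
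\end{equation}
For $r\ge r_\lambda$ this follows from Eq.~\eqref{eq:soft}. For $r<r_\lambda$, Duhamel's formula and $|\Phi'|\le1$ bound $\Phi(r,y)-\Phi(r_\lambda,y)$ by the last two terms, while $\ell_k(r_\lambda,y)\le\ell_k(r,y)$.

Now set $j=-1$ for equal fields and $j=0$ for chaos, and define
\[
v=t(1-j)^2,\qquad Z=\ell_1-\ell_j,\qquad \Psi=\tfrac12(D_1+D_j)=\tfrac12|Z|+\min(D_1,D_j).
\]
On $[0,q]$, the geometric mean of $\mathbb P^1$ and $\mathbb P^j$ is $e^{-vI(q)}\,\mathbb P^*$, where $\mathbb P^*$ has the average of their two drifts. The density of the law of $X$ relative to $\mathbb P^*$ is therefore $\exp(-vI(q)+\int_0^qx\,\dd\Psi)$. Integrating by parts and using Eq.~\eqref{eq:A}, we obtain
\begin{equation}
\E[(u_1u_j)(q,X_q)]=e^{-vI(q)}\,\E^*\Big[(A_1A_j)(q,X_q)\exp\Big(-x(q)\Psi_q-\int_{[0,q]}\Psi_r\,\mu(\dd r)\Big)\Big].\label{eq:master}
\end{equation}

Under $\mathbb P^*$, the process $Z_r$ is a driftless Brownian motion with variance $v$ per unit time. For equal fields $Z_0=0$. For chaos $Z_0=s+\text{const}$, so the integral over $s$ is an integral over the starting point. In that case the third branch is
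\begin{equation}
\ell_{-1}=2Z_0-Z_r-t\int_0^rx .\label{eq:third}
\end{equation}
In both cases it follows that
\begin{equation}
Z_0\le0\quad\Longrightarrow\quad\ell_m-\ell_k\le2|Z_r|\quad\text{for all }m\text{ and }k\in\{1,j\}.\label{eq:gap}
\end{equation}

\subsection{Proof of Theorem~\ref{th:rate}}

The quantity in brackets in Eq.~\eqref{eq:master} is at most $e^{-x(q)|Z_q|/2}\le1$. The integral of $\E^*e^{-x(q)|Z_q|/2}$ over $Z_0$ is $4/x(q)$. With Eq.~\eqref{eq:pairs}, this gives both upper bounds.

For the lower bounds, keep only paths with $Z_0\in[-1,0]$ and $|Z_r|\le2\sqrt t$ on $[0,q]$. For each such $Z_0$, their probability is at least a numerical constant. Equation~\eqref{eq:hard} with $\lambda=t^{-1/2}$ gives $\Phi-\max_k\ell_k\le C\sqrt t$. By Eq.~\eqref{eq:gap}, $\Psi\le C\sqrt t$ along these paths.

After time $q$ the drifts in Eq.~\eqref{eq:drift} are nonpositive, so $\E^k(\ell_m-\ell_k)_+\le C\sqrt t$ for $k\in\{1,j\}$. Hence $\E^kD_k\le C\sqrt t$, and Jensen's inequality gives $A_k\ge e^{-C\sqrt t}$. Inserting these bounds in Eq.~\eqref{eq:master} completes the proof.

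\section{Airy correction and scaling limit}
\label{app:airy}

Here $c$ and $C$ are positive constants that depend only on $\mu$. Put $\eta=(p_0/v)^{1/3}$ and rescale:
\[
\tau=p_0r/\eta,\qquad\zeta=\eta Z,\qquad\hat x=x/\eta,\qquad\hat p=\dd\hat x/\dd\tau=p/p_0 .
\]
A hat on $y$, $\Phi$, $\ell_k$, $D_k$ or $\Psi$ means multiplication by $\eta$. Under $\mathbb P^*$, the process $\zeta$ is a standard Brownian motion, and the exponents in Eqs.~\eqref{eq:A} and~\eqref{eq:master} keep their form.

Let $\tau_q$ and $\tau_*$ be the images of $q$ and $\qea$, and take $t$ so large that $\tau_*>2$ and $\eta\le1$. We have $\hat p\asymp1$, $\hat x(\tau)\asymp\tau$ and $|\dd\hat p/\dd\tau|\le C/\tau_*$. The measure $\dd\hat x$ has an atom of mass at most $C\tau_*$ at $\tau_*$.

Let $K$ be the $\E^*$ average in Eq.~\eqref{eq:master}, integrated over $\zeta_0$ in the chaos case. Then
\[
R(-q;h)=4e^{-4tI(q)}K,\qquad\RC(q;h)=2\eta^{-1}e^{-tI(q)}K .
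\]
For $\tau_q\ge2$, Eq.~\eqref{eq:sharp} is therefore equivalent to
\begin{equation}
K\asymp\frac{e^{-\Lambda}}{\tau_q},\qquad\Lambda=\frac\omega2\int_0^{\tau_q}\hat p^{2/3}\,\dd\tau=\frac\omega2\,v^{1/3}\int_0^qp^{2/3}\,\dd r .\label{eq:K}
\end{equation}
We use the operator $\mathcal K_\tau=\frac12(-\partial_\zeta^2+\hat p|\zeta|)$. Its lowest eigenvalue is $\frac\omega2\hat p^{2/3}$, and its normalized ground state is $\chi_\tau(\zeta)\propto\mathrm{Ai}(\hat p^{1/3}|\zeta|-\omega)$.

\subsection{Upper bound}

Since $A_k\le1$ and $\hat\Psi\ge|\zeta|/2$, the Feynman-Kac formula gives
\[
K\le\int\psi_{\tau_q}(\zeta)\,e^{-\hat x(\tau_q)|\zeta|/2}\,\dd\zeta\le\frac{4\|\psi_{\tau_q}\|_\infty}{\hat x(\tau_q)},\qquad\partial_\tau\psi=-\mathcal K_\tau\psi .
\]
The initial condition is a delta function for equal fields and $\psi_0=1$ for chaos. In both cases $\psi_1(\zeta)\le Ce^{-c|\zeta|}$, so $\|\psi_1\|_2\le C$. The $L^2$ norm then decays at a rate at least $\frac\omega2\hat p^{2/3}$. Comparison with the heat kernel gives $\|\psi_{\tau_q}\|_\infty\le C\|\psi_{\tau_q-1}\|_2\le Ce^{-\Lambda}$.

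\subsection{Lower bound}

Keep only paths with $\zeta_0\in[-1,0]$ and $|\zeta_{\tau_q}|\le1/\tau_q$.

We first bound the factors at the endpoint. Equations~\eqref{eq:soft} and~\eqref{eq:gap} give $\hat x\hat\Psi\le C$ at $\tau_q$. Next take $\lambda=\hat x(\tau_q)/2\asymp\tau_q$ in the rescaled Eq.~\eqref{eq:soft}, and use $\log(1+w)\le w$. By Eqs.~\eqref{eq:drift} and~\eqref{eq:gap},
\[
\E^k\hat D_k(\tau)\le\frac C\lambda\,e^{-\lambda^2(\tau-\tau_q)/2},\qquad\tau\ge\tau_q,\quad k\in\{1,j\}.
\]
The integral of this bound against $\dd\hat x$, including the atom, is at most $C\lambda^{-1}(\lambda^{-2}+\tau_q)\le C$. Jensen's inequality gives $A_k\ge c$.

We then bound the excess potential $V=\hat\Psi-|\zeta|/2$. Equation~\eqref{eq:hard} with $\lambda=\eta$, together with Eq.~\eqref{eq:gap}, gives $V\le C+2|\zeta|$ at all times. For $\tau\ge1$, Eqs.~\eqref{eq:soft} and~\eqref{eq:third} give
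\begin{equation}
V\le\frac{e^{-\hat x|\zeta|}}{\hat x}+\frac{\log(1+e^{\hat x\hat\ell_{-1}})}{\hat x}\le\frac C\tau\,e^{-c\tau|\zeta|}+Ce^{C|\zeta|-c\tau^2}.\label{eq:V}
\end{equation}
The second term is present only for chaos. It decreases with $\hat x$, so we bounded it by replacing $\hat x$ with $\hat x(1)$.

Finally we use the variational inequality $\log\E^*e^{-G}\ge-\E^{\mathbb Q}G-\mathrm{Ent}(\mathbb Q|\mathbb P^*)$, where $\mathrm{Ent}$ is the relative entropy. Here $G=\int_0^{\tau_q}\hat p\,\hat\Psi\,\dd\tau$ on the retained paths, and $G=\infty$ on the others. The trial law $\mathbb Q$ has three pieces.
\begin{enumerate}
\item On $[0,1]$, take a Brownian bridge from $\zeta_0$ to a point with density $\chi_1^2$. The entropy and the potential both cost $O(1)$.
\item On $[1,\tau_q-1]$, use the drift $\chi_\tau'/\chi_\tau+\gamma\zeta$, with $\gamma=-\frac13\,\dd\log\hat p/\dd\tau$. By the Fokker-Planck equation, the density at time $\tau$ is exactly $\chi_\tau^2$. The cost per unit time is
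\[
\tfrac12\E\big(\chi_\tau'/\chi_\tau+\gamma\zeta\big)^2+\tfrac12\hat p\,\E|\zeta|+\hat p\,\E V
=\tfrac\omega2\hat p^{2/3}-\tfrac12\gamma+\tfrac12\gamma^2\E\zeta^2+\hat p\,\E V .
\]
The terms in $\gamma$ integrate to $O(1)$, because $|\gamma|\le C/\tau_*$. The density $\chi_\tau^2$ is bounded and decays faster than any exponential, so Eq.~\eqref{eq:V} gives $\E V\le C/\tau^2$. This piece costs at most $\Lambda+C$.
\item On $[\tau_q-1,\tau_q]$, take a bridge to an independent uniform point of $[-1/\tau_q,1/\tau_q]$. The entropy is $\log\tau_q+O(1)$, and the potential costs $O(1)$.
\end{enumerate}
The total cost is at most $\Lambda+\log\tau_q+C$. This proves Eq.~\eqref{eq:K}.

\subsection{Small overlaps}

For $\tau_q\le2$, the lower bounds follow from the case $\tau_q=2$ by monotonicity. For equal fields, the upper bound is $R(-q;h)\le1$.

For chaos, write $z=\zeta_0$. Equation~\eqref{eq:A} gives $u_0\le e^{-\hat x\hat\ell_1}$ and $u_{\pm1}\le e^{\hat x\hat\ell_{\pm1}}$. Along the diffusion $X$, at $\tau=1$, each $\hat\ell_{\pm1}$ equals $z$ plus a standard Gaussian plus a bounded term. The $u_k$ are martingales, so for every $q$
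\begin{equation}
\E[u(1-u)(q,X_q)]\le u(1-u)(0,0)\le Ce^{-c|z|}.\label{eq:dom}
\end{equation}
Integration over $z$ gives $\RC\le C/\eta$. This completes part (i) of Theorem~\ref{th:airy}.

\subsection{The scaling function}

In the chaos case, $\hat\Phi(\tau,\hat y)$ solves Eq.~\eqref{eq:pde} with $t=1$ and coefficient $\hat x$. As $t\to\infty$, $\hat x(\tau)\to\tau$ locally uniformly. By Eq.~\eqref{eq:soft},
\[
0\le\hat\Phi(\theta,\hat y)-\Big(|\hat y|+z-\frac12\int_0^\theta\hat x\Big)_+\le\frac{\log3}{\hat x(\theta)} .
\]
Consider two 1-Lipschitz solutions with coefficients $x_1$ and $x_2$. By the maximum principle, they differ on $[0,\theta]$ by at most their distance at time $\theta$ plus $\frac12\int_0^\theta|x_1-x_2|$. If $F^\theta$ solves Eq.~\eqref{eq:F}, we conclude that
\[
\limsup_{t\to\infty}\ \sup_{\tau\le\theta,\,\hat y,\,z}|\hat\Phi-F^\theta|\le\frac{\log3}\theta .
\]
Hence $F^\theta$ has a limit $F_z$, and $\hat\Phi\to F_z$ uniformly on bounded time intervals.

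Each Cole-Hopf step preserves convexity in $s$, by H\"older's inequality, so $\hat\Phi$ is convex in $z$. For each $(\tau,\hat y)$, it follows that $u=\partial_z\hat\Phi\to\partial_zF_z$ for almost every $z$. Writing Eq.~\eqref{eq:RC} relative to the driftless law $\mathbb P^0$ gives
\[
\eta\,\RC(\eta\tau/p_0;h)=\int\dd z\,\E\Big[u(1-u)(\tau,W_\tau)\exp\Big(\hat x(\tau)\hat\Phi(\tau,W_\tau)-\int_0^\tau\hat p\,\hat\Phi\,\dd\tau'\Big)\Big].
\]
For bounded $z$ and $\tau$, the integrand is at most a constant times $e^{C\tau|W_\tau|}$. Large $|z|$ is controlled by Eq.~\eqref{eq:dom}. By dominated convergence, the right-hand side tends to $\mathcal S(\tau)$.

Under $\PC$, the density of $\tau=p_0|q|/\eta=(\beta hp_0)^{2/3}|q|$ below $\tau_*$ is $\hat p\,\eta\RC$. It is bounded and tends to $\mathcal S$. By Theorem~\ref{th:rate}, the mass of $[n,n+1]$ is at most $Ce^{-cn^3}$ for $n\ge1$, including any atom. Thus $\mathcal S$ has total mass one, and all moments converge. Equation~\eqref{eq:Stail} is the limit of Eq.~\eqref{eq:sharp}. This proves part (ii).

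\section{Proof of the converse}
\label{app:converse}

For $0\le a\le b\le1$, let
\[
M(a,b)=\int_0^1f_r(a)f_r(b)\,\dd r=\frac{a^2b}2-\frac{a^3}6 .
\]
Let $a\le b\le c$ be the absolute overlaps of three replicas, and put
\[
\mathcal D=M(a,b)+M(a,c)+M(b,c)-q_{12}q_{23}q_{31}.
\]
By exchangeability, the three $M$ terms together have mean $3\int_0^1\av{f_r(q_{12})f_r(q_{13})}\,\dd r$. Since $\int_0^1f_r(q)^2\,\dd r=|q|^3/3$, this mean equals $\mathcal T_{\rm RSB}+\mathcal G$. Hence
\[
\av{\mathcal D}=\mathcal T_{\rm RSB}-\mathcal T+\mathcal G .
\]
On the other hand, direct expansion gives
\begin{equation}
\mathcal D=\tfrac16(b-a)^2(3c-b-2a)+2abc\;\mathbf 1\{q_{12}q_{23}q_{31}<0\}.
\end{equation}
If the indicator vanishes, then $\Delta=b-a$ and $\frac13\Delta^3\le\mathcal D\le\frac12\Delta^2$. Otherwise $\Delta=a+b\ge2a$, and
\[
\mathcal D\ge\tfrac13(b-a)^3+2ab^2=\tfrac13(\Delta^3-2a^3)\ge\tfrac14\Delta^3,\qquad
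\mathcal D\le\tfrac12c\,\big[(b-a)^2+4ab\big]\le\tfrac12\Delta^2 .
\]
Averaging proves Eq.~\eqref{eq:triangle}.

On the tree $\Delta=0$ and $\mathcal G=0$, so $\mathcal T=\mathcal T_{\rm RSB}$ there. By Eq.~\eqref{eq:response}, the limiting mean overlap minus its predicted value is $2t^2(\mathcal T_{\rm RSB}-\mathcal T)+O(t^3)$. Part (i) now follows from Eq.~\eqref{eq:triangle}.

For part (ii), agreement of the mean overlap gives $\mathcal T=\mathcal T_{\rm RSB}$. Equations~\eqref{eq:w1} and~\eqref{eq:w2} are two independent linear conditions on $\av{f\,q_{13}^2}$ and $\av{f\,q_{34}^2}$. Agreement therefore forces both to take their tree values, for every even $f$. Consequently the symmetric form on even functions
\[
\mathcal B(f,g)=\av{f(q_{12})g(q_{13})}-\tfrac12\,\av{f(q)g(q)}-\tfrac12\,\av{f(q)}\ \av{g(q)}
\]
vanishes when $g=1$ or $g=q^2$. For $e_r=f_r-c_0-c_1q^2$, the Cauchy-Schwarz inequality then gives
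\[
\mathcal B(f_r,f_r)=\mathcal B(e_r,e_r)\le\tfrac12\int e_r^2\,\dd\mu .
\]
Since $\mathcal G=3\int_0^1\mathcal B(f_r,f_r)\,\dd r$ and $\av{\Delta^3}\le4\mathcal G$, part (ii) follows.

\end{document}
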